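# The full Lyapunov spectrum of an integrable system in a weak heat bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** An integrable mechanical system becomes chaotic when coupled to a Langevin bath of small strength $\varepsilon$. For any number $N$ of degrees of freedom, and under explicit nondegeneracy conditions, we prove that exactly $N$ Lyapunov exponents are positive and that they are distinct. Each is asymptotic to $\varepsilon^{1/3}$ times the Gibbs average of the corresponding exponent of a linear problem attached to the invariant tori. The result holds at infinite times, when the trajectory has crossed resonances and separatrices, and also in the window before the actions diffuse. The conditions are verified for the pendulum, the double well, and the periodic Toda chain of any length.

## 1. Introduction

**The problem**

Consider an integrable Hamiltonian $H=\frac12|p|^2+V(q)$, in weak contact with a bath at inverse temperature $\beta>0$:

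$$
dq=p\,dt,\qquad dp=-\nabla V\,dt-\varepsilon\beta p\,dt+\sqrt{2\varepsilon}\,dW. \tag{1}
$$

Here $W$ is an $N$-dimensional Brownian motion, and $q$ lies in $\mathbb R^N$ or in its quotient by a discrete group of translations. We write $x=(q,p)$. For every $\varepsilon>0$ the process is ergodic, with stationary law $\mu\propto e^{-\beta H}dx$.

Two neighbouring trajectories driven by the same noise separate according to the tangent matrix $Y_t=\partial x_t/\partial x_0$. Its singular values $\mathsf s_1\ge\dots\ge\mathsf s_{2N}$ define the Lyapunov exponents $\lambda_i=\lim_{t\to\infty}t^{-1}\log\mathsf s_i(Y_t)$. We shall find the leading behaviour of all of them as $\varepsilon\to0$.

**Motivation**

Nguyen Thu Lam and Kurchan [1] proposed this problem, without friction, as a model for weakly chaotic systems such as planets or the Fermi–Pasta–Ulam chain. By formal averaging they found the scale $\varepsilon^{1/3}$ for times $\varepsilon^{-1/3}\ll t\ll\varepsilon^{-1}$, and they computed the exponent for $N=1$. For larger $N$ they obtained a linear stochastic equation and an annealed estimate. They asserted, without a derivation, that $N$ exponents are positive.

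The sharp rigorous results we know of for conservative systems concern the largest exponent, with periodic unperturbed orbits. Building on the rescaling of Pinsky and Wihstutz [2], Baxendale and Goukasian [3] treated planar Hamiltonians with a single critical point. Baxendale [4] recently proved the law for (1) with $V=q^2/2+q^4/4$, as announced by Arnold, Imkeller and Sri Namachchivaya. Kalgi and Punshon-Smith [5] proved it for the Euler triad, which has separatrices but only one angle. They describe the higher-dimensional problem as largely open.

General hypoelliptic methods give lower bounds of order $\varepsilon$, or divergence of $\lambda_1/\varepsilon$ [6,7], and [7] obtains the order $\varepsilon^{1/3}$ for a planar shear flow. Exact spectra are available for certain linear multichannel models [8].

Three difficulties stand in the way of a general result. Tori of dimension $N\ge2$ have dense resonances. The averaged noise may be too degenerate to couple all tangent directions. Finally, the trajectory keeps returning to singular tori, where the local exponent may diverge.

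**The exponents on a torus and at equilibrium**

We assume that $V\ge0$ is real-analytic and non-constant, that the sets $\{H\le h\}$ are compact, and that $\int e^{-bH}dx<\infty$ for all $b>0$. The letter $K$ denotes a function $C(1+H)^m$, whose constants may change from line to line. All moments of $K$ under $\mu$ are finite. The hypotheses are the following.

* **(H1) Integrability.** There are smooth Poisson-commuting functions $F=(F_1,\dots,F_N)$, with $F_1=H$, whose derivatives of orders one to three are bounded by $K$.
* **(H2) Singular tori are rare.** Let $\sigma(x)$ be the smallest singular value of the $N\times2N$ matrix $D=\partial F/\partial x$. There is a 1-Lipschitz function $\delta:\mathbb R^N\to[0,1]$ such that $r=\delta\circ F$ satisfies $r\le K\sigma^2$ and $\int r^{-\nu}d\mu<\infty$ for some $\nu>2/3$.

The open set $M_0=\{r>0\}$ then has full measure. It is a union of Liouville tori, with local action-angle variables $(I,\theta)$ and frequencies $\omega=\partial H/\partial I$.

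* **(H3) Twist.** The matrix $A=\partial^2H/\partial I^2$ is invertible almost everywhere.
* **(H4) No splitting.** No proper nonzero subspace of $\mathbb R^N$ is invariant under all the Hessians $V''(q)$.

Section 6 shows that (H2) holds for algebraic systems with nondegenerate singularities, separatrices included. If (H4) fails, $V$ is a sum of functions of orthogonal groups of coordinates. Equation (1) then decouples, and each group should be treated separately.

To the torus through $x$ we attach the linear equation of [1],

$$
du=Av\,ds,\qquad dv=dB\,u,\qquad u,v\in\mathbb R^N. \tag{2}
$$

Here $B$ is a Brownian motion in the symmetric matrices, with

$$
\mathbb E\,dB_{ij}\,dB_{kl}=2\left\langle\frac{\partial^2q}{\partial\theta_i\partial\theta_j}\cdot\frac{\partial^2q}{\partial\theta_k\partial\theta_l}\right\rangle ds, \tag{3}
$$

where $\langle\cdot\rangle$ is the average over the torus. Let $\gamma_1(x)\ge\dots\ge\gamma_N(x)$ be the $N$ largest Lyapunov exponents of (2). They do not depend on $\varepsilon$.

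**Theorem.** *Assume (H1)–(H4), and let $1\le i\le N$. Put $L=\log(1/\varepsilon)$, and let $t_\varepsilon$ satisfy $\varepsilon^{1/3}t_\varepsilon/L\to\infty$.*

*(a) The $\gamma_i$ are $\mu$-integrable, and $\gamma_1>\dots>\gamma_N>0$ almost everywhere.*

*(b) For the stationary process, as $\varepsilon\to0$,*

$$
\sup_{t\ge t_\varepsilon}\ \mathbb E\left|\frac{\log\mathsf s_i(Y_t)}{\varepsilon^{1/3}t}-\frac1t\int_0^t\gamma_i(x_s)\,ds\right|\longrightarrow0. \tag{4}
$$

*(c) The infinite-time exponents satisfy*

$$
\boxed{\ \lambda_i=\varepsilon^{1/3}\int\gamma_i\,d\mu+o(\varepsilon^{1/3})\ },\qquad \lambda_{2N+1-i}=-\lambda_i-\varepsilon\beta. \tag{5}
$$

*For small $\varepsilon$ the spectrum is therefore simple, with exactly $N$ positive exponents.*

*(d) Remove the friction from (1), and give $x_0$ any fixed absolutely continuous law. If also $\varepsilon t_\varepsilon\to0$, then $\log\mathsf s_i(Y_{t_\varepsilon})/(\varepsilon^{1/3}t_\varepsilon)-\gamma_i(x_0)\to0$ in probability.*

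Part (d) proves the picture proposed in [1], while (b) and (c) extend it to all later times. Sections 2, 3 and 4 deal with the three difficulties in turn, and Section 5 assembles the proof.

## 2. The tangent dynamics in a moving frame

**The frame**

Action-angle variables are awkward near singular tori. We use instead an $N$-dimensional version of the frame of [3]. Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, $X_f=J\nabla f$ and $D^+=D^T(DD^T)^{-1}$. Commutation of the integrals means $DJD^T=0$. Hence, on $M_0$, the matrices

$$
P=\begin{pmatrix}(JD^+)^T\\ D\end{pmatrix},\qquad P^{-1}=\big(JD^T,\ D^+\big)
$$

are symplectic and inverse to each other.

The matrix $\hat Y_t=e^{\varepsilon\beta t/2}Y_t$ solves $d\hat Y/dt=(JH''+\varepsilon\Pi)\hat Y$, with $\Pi=\frac\beta2\operatorname{diag}(1,-1)$ in $N\times N$ blocks. It is symplectic, which gives the second relation in (5).

By Itô's formula, $w=(u,v)=P(x_t)\hat Y_tw_0$ satisfies

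$$
dw=\left[\begin{pmatrix}0&a\\0&0\end{pmatrix}+\varepsilon R\right]w\,dt+\sqrt{2\varepsilon}\sum_jC_j\,w\,dW_j, \tag{6}
$$

where

$$
C_j=(\partial_{p_j}P)P^{-1},\qquad R=(\Delta_pP-\beta p\cdot\nabla_pP+P\Pi)P^{-1}.
$$

The first matrix in (6) has three zero blocks because the unperturbed flow preserves the fields $X_{F_i}$ and the forms $dF_i$. Using $\dot D=-DJH''$ along that flow, one finds

$$
a=(D^+)^T(H''-JH''J^T)D^+.
$$

The lower left block of $C_j$ is the matrix $S_j$ with entries

$$
(S_j)_{kl}=X_{F_l}\partial_{p_j}F_k=X_{F_l}X_{F_k}q_j.
$$

We have $\|D^+\|=1/\sigma$ and

$$
\partial D^+=-D^+(\partial D)D^++(1-D^+D)(\partial D)^T(D^+)^TD^+.
$$

The orthogonal projector $1-D^+D$ consequently has derivatives bounded by $K/\sigma$. The first and second derivatives of $D^+$ are thus bounded by $K\sigma^{-2}$ and $K\sigma^{-3}$. Block by block, this gives

$$
|a|\le K\sigma^{-2},\qquad
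|C_j|\le K\begin{pmatrix}\sigma^{-2}&\sigma^{-3}\\1&\sigma^{-1}\end{pmatrix},\qquad
|R|\le K\begin{pmatrix}\sigma^{-3}&\sigma^{-4}\\1&\sigma^{-1}\end{pmatrix}. \tag{7}
$$

**Rescaling**

We now balance shear against noise as in [2], with a factor that depends on the torus. A weight of this kind is used in [5] for the Euler triad. Put

$$
\kappa=(\varepsilon r)^{-1/3},\qquad \ell=\varepsilon^{1/3}r^{-2/3},
$$

so that $\varepsilon=\ell^3r^2$ and $\kappa=1/(\ell r)$.

Multiply $w$ by $\operatorname{diag}(\kappa^{-1/2},\kappa^{1/2})$, keeping $\kappa$ frozen for the moment. Upper right blocks are divided by $\kappa$, and lower left blocks are multiplied by it. Since $\sigma^{-2}\le K/r$, the rescaled coefficients obey

$$
|a|/\kappa\le K\ell,\qquad
\varepsilon|\tilde C_j|^2\le K\begin{pmatrix}\ell^3&\ell^5r\\ \ell&\ell^3r\end{pmatrix},\qquad
\varepsilon|\tilde R|\le K\begin{pmatrix}\ell^3r^{1/2}&\ell^4r\\ \ell^2r&\ell^3r^{3/2}\end{pmatrix}. \tag{8}
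$$

These bounds persist while $r$ stays within a factor two of its frozen value. If $r\ge\varepsilon^{1/2}$, then $\ell\le1$. The drift and the squared noise are then at most $K\ell$, and only $a$ and the $S_j$ contribute more than $K\ell^2$.

Fix $\alpha$ with

$$
\frac1{3\nu}<\alpha<\frac12,
$$

which is possible because $\nu>2/3$. Define $P_\varepsilon=\operatorname{diag}(\kappa^{-1/2},\kappa^{1/2})P$ where $r\ge\varepsilon^\alpha$ and $H\le L^2$. Elsewhere let $P_\varepsilon$ be the identity. We shall work with the symplectic cocycle

$$
\Psi_{s,t}=P_\varepsilon(x_t)\,\hat Y_t\hat Y_s^{-1}\,P_\varepsilon(x_s)^{-1}.
$$

A symplectic matrix and its inverse have the same norm. For small $\varepsilon$ we always have

$$
\log\|P_\varepsilon\|\le CL,\qquad \log\|\Psi_{s,t}\|\le CL+\int_s^tK(x_{t'})\,dt'. \tag{9}
$$

**Averaging over a torus**

Call a torus *typical* if its frequencies are rationally independent and $A$ is invertible. By (H3), almost every point lies on a typical torus. Fix an integer $T\ge1$, and put $\tau=\lceil T\varepsilon^{-1/3}\rceil$.

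**Lemma 1.** *Start (1) at a point $x$ of a typical torus. As $\varepsilon\to0$, $\Psi_{0,\tau}$ converges in law to $\Phi^x_T$. Here $\Phi^x$ is the fundamental matrix of (2), conjugated by a constant symplectic matrix.*

*Proof.* Choose a compact neighbourhood of the torus in $M_0$, small enough for $F$ to distinguish its tori. Stop the process when it leaves this neighbourhood. We have

$$
dF=\varepsilon(\Delta_pF-\beta p\cdot\nabla_pF)\,dt+\sqrt{2\varepsilon}\,\nabla_pF\cdot dW. \tag{10}
$$

Up to time $\tau$, therefore, $F$ moves by $O(\varepsilon^{1/3})$ in probability, and stopping occurs with vanishing probability.

The angles do not stay close to their unperturbed values for this long, but time averages are unaffected. Let $f$ be continuous and $\eta>0$. By unique ergodicity, there is a $t_0$ such that the unperturbed average of $f$ over a time $t_0$ is within $\eta$ of $\langle f\rangle$, from every starting point on the torus. By continuity it is within $2\eta$ from every nearby starting point.

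On each interval of length $t_0$, Gronwall's inequality keeps the noisy path within $O(\sqrt\varepsilon)$, in mean, of the unperturbed path with the same starting point. Summing over the intervals gives

$$
\sup_{t\le\tau}\ \varepsilon^{1/3}\left|\int_0^t\big(f(x_{t'})-\langle f\rangle\big)dt'\right|\to0\quad\text{in probability}. \tag{11}
$$

Freeze $\kappa$ at $\kappa(x)$ and use the time $s=\varepsilon^{1/3}t$. Equation (6) becomes $dw=dZ^\varepsilon\,w$. By (8), the drift and quadratic covariations of $Z^\varepsilon$ have bounded densities. By (11), they converge to linear functions of $s$.

The martingale central limit theorem and the stability theorem for Itô equations [9, Theorem 5.4] now give convergence in law to the fundamental matrix of

$$
du=r^{1/3}\langle a\rangle v\,ds,\qquad dv=r^{-1/3}\,d\bar B\,u,\qquad
\mathbb E\,d\bar B\otimes d\bar B=2\sum_j\langle S_j\otimes S_j\rangle\,ds.
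$$

Unfreezing $\kappa$ changes nothing, since $r(x_\tau)/r(x)\to1$.

It remains to identify this equation with (2). Let $G=\partial F/\partial I$. Then $X_{F_k}=\sum_lG_{kl}\partial_{\theta_l}$, so $S_j=G(\partial_\theta^2q_j)G^T$. A vector with frame coordinates $(u,v)$ has

$$
\delta I=G^{-1}v,\qquad \delta\theta=G^Tu+b(\theta)v,
$$

for some smooth periodic matrix $b$. The unperturbed equation $\delta\dot\theta=A\,\delta I$ reads $G^Ta+\dot b=AG^{-1}$. Averaging gives $\langle a\rangle=G^{-T}AG^{-1}$. The substitution $(u,v)\mapsto(r^{-1/6}G^Tu,\ r^{1/6}G^{-1}v)$ therefore produces (2) and (3). ∎

## 3. Many degrees of freedom: why the exponents are distinct

**The Fourier modes of a torus**

On a typical torus, write $q(\theta)$ as an affine function plus $\sum_{n\ne0}\hat q_ne^{in\cdot\theta}$. Let $\mathcal S=\{n\ne0:\hat q_n\ne0\}$. The covariance (3) equals $2\sum_n|\hat q_n|^2n_in_jn_kn_l\,ds$. Thus $B$ is a nondegenerate Brownian motion in the span of the matrices $nn^T$, $n\in\mathcal S$.

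Make $\mathcal S$ into a graph by joining $n$ and $m$ whenever $n\cdot Am\ne0$. One might expect to have to assume that this graph is connected. In fact, Newton's equations force it.

**Lemma 2.** *On every typical torus, $\mathcal S$ spans $\mathbb R^N$ and its graph is connected.*

*Proof.* Write $\partial_\xi=\xi\cdot\partial_\theta$, so that $p=\partial_\omega q$. Differentiating Newton's equation, and using that the torus is Lagrangian, gives

$$
\partial_\omega^2\partial_\xi q=-V''(q)\,\partial_\xi q,\qquad
\partial_\xi q\cdot\partial_\omega\partial_\eta q=\partial_\omega\partial_\xi q\cdot\partial_\eta q. \tag{12}
$$

First, $\partial_\theta q$ is invertible somewhere. Put $X(t)=\partial_\theta q(\theta+\omega t)$. The pair $(X,\dot X)$ is injective because the torus is embedded, and $X^T\dot X$ is symmetric by (12). Hence $\dot X(0)$ maps $\ker X(0)$ isomorphically onto the orthogonal complement of the range of $X(0)$. It follows that $\det X(t)\ne0$ for small $t\ne0$.

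Let $\mathcal O$ be the nonempty open part of the torus where $\partial_\theta q$ is invertible. Its image under $q$ is open. By analyticity, any linear relation satisfied by $V''$ there holds everywhere.

*Spanning.* Suppose that $\xi\ne0$ is orthogonal to $\mathcal S$. Then $\partial_\xi q$ is a constant vector $c$, and $c\ne0$ since $\mathcal O$ is nonempty. By (12), $V''c=0$ identically. For $N\ge2$ this contradicts (H4). For $N=1$ it makes the nonnegative function $V$ constant, which was excluded.

*Connectedness.* Suppose that $\mathcal S$ is the disjoint union of nonempty sets $\mathcal S_1,\mathcal S_2$ with no edge between them. Their spans $U_1,U_2$ are $A$-orthogonal. Since $A$ is invertible, $\mathbb R^N=U_1\oplus U_2$.

Take $\xi\in U_2^\perp$ and $\eta\in U_1^\perp$. The Fourier coefficients $b_n$ of $\partial_\xi q$ are supported in $\mathcal S_1\cup\{0\}$. Those of $\partial_\eta q$, denoted $c_m$, are supported in $\mathcal S_2\cup\{0\}$. The sum $n+m$ determines both $n$ and $m$, so the second identity in (12) gives

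$$
\big((m-n)\cdot\omega\big)\;b_n\cdot c_m=0.
$$

There are no resonances, so $b_n\cdot c_m=0$ unless $n=m=0$.

Let $E_i\ne0$ be the real span of the real and imaginary parts of the $\hat q_n$, $n\in\mathcal S_i$. For $n\in\mathcal S_1$ we have $b_n=i(n\cdot\xi)\hat q_n$, and $\xi$ can be chosen with $n\cdot\xi\ne0$. The same holds for $\mathcal S_2$ and $\eta$. We conclude that

$$
\partial_\eta q\perp E_1,\qquad \partial_\xi q\perp E_2,\qquad E_1\perp E_2.
$$

The first identity in (12) gives $V''\partial_\xi q\in E_1$ and $V''\partial_\eta q\in E_2$. On $\mathcal O$, the vectors $\partial_\xi q$ and $\partial_\eta q$ together span $\mathbb R^N$. The range of $V''$ thus lies in $E_1\oplus E_2$, and (H4) forces $E_1\oplus E_2=\mathbb R^N$.

Consequently $\partial_\xi q\in E_1$ and $\partial_\eta q\in E_2$. On $\mathcal O$ these vectors fill $E_1$ and $E_2$ respectively. Then $V''E_1\subset E_1$, which contradicts (H4). ∎

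**The symplectic group is generated**

Identify $\mathfrak{sp}(2N)$ with the quadratic forms in $(u,v)$ under the Poisson bracket. The drift of (2) is $h=\frac12v\cdot Av$. Put $f_n=n\cdot u$ and $g_n=n\cdot Av$. The noise directions are spanned by the $f_n^2$, $n\in\mathcal S$. Any two noise matrices have zero product, so the Itô and Stratonovich readings of (2) agree.

Let $\mathfrak h$ be the smallest Lie algebra that contains the noise directions and is stable under brackets with $h$. Since

$$
\{f_n^2,h\}=2f_ng_n,\qquad \{f_ng_n,h\}=g_n^2,
$$

it contains all quadratic forms in $f_n,g_n$, for each $n\in\mathcal S$.

Suppose that $\mathfrak h$ contains all quadratic forms in a space $\mathcal W$ of linear forms. Suppose that it also contains $z^2$, where $\{z,\mathcal W\}\ne0$. Then it contains all quadratic forms in $\mathcal W+\mathbb Rz$. Indeed, $\{y^2,z^2\}=4\{y,z\}\,yz$, and the $y\in\mathcal W$ with $\{y,z\}\ne0$ span $\mathcal W$.

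Now $\{f_n,g_m\}=n\cdot Am$. Starting from one vertex, we may therefore add $f_m$ and $g_m$ along each edge of the graph. By Lemma 2 and the invertibility of $A$, we reach all linear forms. Hence $\mathfrak h=\mathfrak{sp}(2N)$. By Hörmander's theorem, $\Phi_1^x$ has a smooth density on $\mathrm{Sp}(2N,\mathbb R)$.

We use two classical facts about products of independent, identically distributed symplectic matrices, with $\mathbb E\log\|g\|<\infty$ and with an open set in the support of their law.

1. Their $N$ largest exponents are distinct and positive [10, Part A, Chapter IV].
2. In an irreducible representation, the normalized logarithmic growth of a unit vector converges in $L^1$ to the top exponent, uniformly in the vector [11, Theorem 4.28].

The first fact gives the inequalities in part (a).

For the second, fix $k\le N$. Let $e$ range over unit vectors $e_1\wedge\dots\wedge e_k$ that represent isotropic $k$-planes. They span an irreducible representation, on which $\wedge^kg$ attains its norm. With $\Gamma_k=\gamma_1+\dots+\gamma_k$, define

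$$
\mathcal E_0(x,T)=\mathbb E\big|\log\|\wedge^k\Phi^x_T\|-T\Gamma_k(x)\big|
+\sup_e\mathbb E\big|\log|(\wedge^k\Phi^x_T)e|-T\Gamma_k(x)\big|. \tag{13}
$$

Kingman's theorem and the second fact show that, on every typical torus,

$$
\mathcal E_0(x,T)/T\to0\qquad(T\to\infty). \tag{14}
$$

## 4. The neighbourhood of the separatrices

Lemma 1 is not uniform in $x$. We must exclude the possibility that rare visits to singular tori dominate the growth.

**Lemma 3.** *Fix $T$ and start (1) from $\mu$. For some $s>1$ and every integer $0\le j\le\tau$,*

$$
\log\|\Psi_{0,j}\|\le U+U',\qquad \mathbb EU^s\le C_T,\qquad \mathbb EU'=o(1),
$$

*with $U,U'\ge0$. The bounds are uniform in $j$ as $\varepsilon\to0$.*

*Proof.* Put $\alpha'=(1+\alpha)/3$, so that $\alpha<\alpha'<1/2$. Call the step $[i,i+1]$ *admissible* if $r(x_i)\ge2\varepsilon^\alpha$ and $H(x_i)\le L^2-1$. Call it *good* if, in addition, $|F(x_t)-F(x_i)|<\varepsilon^{\alpha'}$ throughout the step.

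By (H2), $\mu(r<2\varepsilon^\alpha)\le C\varepsilon^{\alpha\nu}$. The event $H>L^2-1$ has probability smaller than any power of $\varepsilon$.

On an admissible step, stop the process when $F$ has moved by $\varepsilon^{\alpha'}$. Until then, the coefficients in (10) are at most $\sqrt\varepsilon L^C$. Since $\alpha'<1/2$, the exponential martingale inequality makes the probability of stopping smaller than any power of $\varepsilon$. Hence

$$
\mathbb P(\text{a given step is not good})\le C\varepsilon^{\alpha\nu}. \tag{15}
$$

Fix a unit vector $w_0$, and let

$$
\zeta_i=\log|\Psi_{0,i+1}w_0|-\log|\Psi_{0,i}w_0|.
$$

On an admissible step, freeze $\kappa$ at $\kappa(x_i)$. Apply Itô's formula to the logarithm of the norm of the rescaled vector, up to the stopping time or the end of the step. Let $m_i$ be the martingale term, and put $m_i=0$ on inadmissible steps.

Until the stopping time, $H$ changes by at most one, and $r$ stays within a factor two of $r(x_i)$. By (8), both the drift term and the quadratic variation of $m_i$ are at most $(K\ell)(x_i)$.

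At the end of a good step, we still have $r\ge\varepsilon^\alpha$ and $H\le L^2$. Updating $\kappa$ changes the logarithm of the norm by at most

$$
C\varepsilon^{\alpha'}/r(x_i)\le C\ell(x_i),
$$

because $\varepsilon^{\alpha/3}\le r(x_i)^{1/3}$. In all cases, therefore,

$$
|\zeta_i-m_i|\le\varepsilon^{1/3}(Kr^{-2/3})(x_i)+\mathbf 1_{\text{not good}}\,(|\zeta_i|+|m_i|). \tag{16}
$$

By (H2) and Hölder's inequality, $Kr^{-2/3}\in L^s(\mu)$ for some $s\in(1,2]$. By stationarity, the sum over $i<\tau$ of the first term in (16) is bounded in $L^s$.

The $m_i$ are martingale differences with $\mathbb Em_i^2\le C\varepsilon^{1/3}$. Their partial sums up to $\tau$ are thus bounded in $L^2$.

Finally, for every finite $s'$, the $L^{s'}$ norm of $|\zeta_i|+|m_i|$ is $O(L)$. This follows from (9) and from $\ell\le1$ on admissible steps. By (15), the last term in (16) has expectation at most

$$
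CL\,\varepsilon^{\alpha\nu(1-1/s')}.
$$

For large $s'$ this is $o(\varepsilon^{1/3})$, since $\alpha\nu>1/3$. Its sum over $i<\tau$ therefore tends to zero in mean.

Applying these bounds to the $2N$ basis vectors proves the lemma. ∎

## 5. From the Lyapunov time to infinite times

**One block**

Let $\chi(x)=\mathbb E\log\|\Phi_1^x\|$. Lemmas 1 and 3, with Fatou's lemma, give $\chi\in L^1(\mu)$. By subadditivity, $\mathbb E\log\|\Phi_T^x\|\le T\chi(x)$ and $\gamma_1\le\chi$. This completes the proof of (a).

It also gives $\mathcal E_0(x,T)\le4kT\chi(x)$. By (14) and dominated convergence,

$$
\frac1T\int\mathcal E_0(x,T)\,d\mu\to0\qquad(T\to\infty). \tag{17}
$$

Define $\mathcal E_\varepsilon(x,T)$ as in (13), with $\Phi_T^x$ replaced by $\Psi_{0,\tau}$ for the process started at $x$. We claim that, for fixed $T$,

$$
\limsup_{\varepsilon\to0}\int\mathcal E_\varepsilon\,d\mu\le\int\mathcal E_0\,d\mu. \tag{18}
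$$

To see this, insert in the expectations a continuous cutoff with values in $[0,1]$, equal to one for $\log\|g\|\le\rho$ and to zero for $\log\|g\|\ge\rho+1$. The resulting functions of $g$, indexed by $e$, are bounded and equicontinuous. By Lemma 1 their expectations converge uniformly in $e$, for almost every $x$. They are bounded by $k(\rho+1)+T\Gamma_k(x)$, so we may integrate over $x$.

The part removed by the cutoff contributes at most

$$
2\,\mathbb E\Big[\big(k\log\|\Psi_{0,\tau}\|+T\Gamma_k(x_0)\big)\,\mathbf 1_{\log\|\Psi_{0,\tau}\|>\rho}\Big].
$$

By Lemma 3, this vanishes when $\varepsilon\to0$ and then $\rho\to\infty$. This proves (18).

**Many blocks**

Put $\Psi^{(i)}=\Psi_{i\tau,(i+1)\tau}$. Fix an isotropic $e^{(0)}$, and let $e^{(i)}$ be its normalized image at time $i\tau$. This image is again isotropic, and it depends only on the past. We have

$$
\sum_{i<j}\log\big|(\wedge^k\Psi^{(i)})e^{(i)}\big|
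\ \le\ \log\|\wedge^k\Psi_{0,j\tau}\|
\ \le\ \sum_{i<j}\log\|\wedge^k\Psi^{(i)}\|.
$$

The Markov property and stationarity give, for every $j$,

$$
\mathbb E\Big|\log\|\wedge^k\Psi_{0,j\tau}\|-T\sum_{i<j}\Gamma_k(x_{i\tau})\Big|\le j\int\mathcal E_\varepsilon\,d\mu. \tag{19}
$$

The supremum over $e$ in (13) is essential here. It shows that the chosen $k$-plane grows at the full rate on each block, whatever the previous tori have done to it.

To replace the sum in (19) by an integral, we need

$$
\sup_{t\le t'}\mathbb E|\Gamma_k(x_t)-\Gamma_k(x_0)|\to0\qquad\text{whenever }\varepsilon t'\to0. \tag{20}
$$

For $f\in C_c^\infty(M_0)$ constant on tori, Itô's formula gives $\mathbb E|f(x_t)-f(x_0)|\le C_f(\sqrt{\varepsilon t}+\varepsilon t)$. Such functions approximate $\Gamma_k$ in $L^1(\mu)$, because averaging over tori is a contraction of that space. Stationarity then gives (20).

Now let $j\tau\le t<(j+1)\tau$. By Lemma 3 and (9), the incomplete last block and the return from $\Psi$ to $\hat Y$ cost at most $C_T+CL$ in mean. Passing from $\hat Y$ to $Y$ costs $k\varepsilon\beta t/2$. Since $\varepsilon^{1/3}t\ge jT$, equations (19) and (20) yield

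$$
\mathbb E\left|\frac{\log\|\wedge^kY_t\|}{\varepsilon^{1/3}t}-\frac1t\int_0^t\Gamma_k(x_s)\,ds\right|
\le\frac1T\int\mathcal E_\varepsilon\,d\mu+\frac{C_T+CL}{\varepsilon^{1/3}t}+o(1),
$$

where $o(1)$ is uniform in $t$.

Take the supremum over $t\ge t_\varepsilon$, let $\varepsilon\to0$, and then let $T\to\infty$. By (17) and (18), the right side vanishes. Since $\|\wedge^kY\|=\mathsf s_1\cdots\mathsf s_k$, taking differences in $k$ proves (b).

For fixed $\varepsilon$, Kingman's theorem gives $t^{-1}\mathbb E\log\mathsf s_i(Y_t)\to\lambda_i$. The time average in (4) has expectation $\int\gamma_i\,d\mu$. This proves (c).

**Removing the friction**

The proof of (b) is unchanged if we keep the trajectory (1) but use the frictionless tangent equation $\dot Y=JH''(x_t)Y$. One simply sets $\Pi=0$ and $\hat Y=Y$. Together with (20), this gives the convergence in (d) along stationary trajectories of (1).

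This tangent matrix is a functional of the path. Start both the damped and the undamped processes from $\mu$. By Girsanov's formula, the relative entropy of the damped path law with respect to the undamped one, up to time $t$, is

$$
\frac{\varepsilon\beta^2}{4}\int_0^t\mathbb E|p_s|^2ds=\frac{N\beta\varepsilon t}{4}.
$$

When $\varepsilon t\to0$, Pinsker's inequality shows that the two laws merge in total variation. Convergence in probability therefore transfers to the undamped process. It then transfers to any initial law absolutely continuous with respect to $\mu$. This proves (d), and the theorem. ∎

## 6. Examples: the pendulum, the double well and the Toda chain

**A criterion for (H2)**

Suppose that the critical points of $F$ have the standard nondegenerate form [12]. Near each of them, $F=g\circ f$, where $g$ is a local diffeomorphism and the coordinates are grouped into blocks $z_b$. Each block contributes to $f$ one of

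$$
y,\qquad y^2+z^2,\qquad yz,\qquad (y_1z_1+y_2z_2,\ y_1z_2-y_2z_1).
$$

These are the regular, elliptic, hyperbolic and focus-focus blocks.

Suppose also that the system is *algebraic*. By this we mean that configuration space can be presented as a semialgebraic manifold for which $F$ and the fields $\partial/\partial q_j$ are semialgebraic. We show that (H2) then holds with $\nu=3/4$.

Let $\delta$ be the distance to the set of critical values of $F$, truncated at one. Near a critical point, $\sigma$ is comparable to the smallest $|z_b|$ among the quadratic blocks. Setting that block to zero produces a critical point and changes $F$ by $O(|z_b|^2)$. Thus $r\le C\sigma^2$ on compact sets.

Since $F$ is proper, its critical values lie locally in finitely many smooth hypersurfaces. So $\delta^{-s}$ is locally integrable on $\mathbb R^N$ for every $s<1$. In a normal-form chart, the image of Lebesgue measure under $f$ has density at most $C\prod_i(1+|\log|f_i||)$, which has locally integrable powers of all orders. By Hölder's inequality, $r^{-3/4}$ is locally integrable in phase space.

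It remains to control large energies $h$. The supremum of $r/\sigma^2$ over the regular points of $\{H\le h\}$ is a finite semialgebraic function of $h$. It is therefore polynomially bounded. The same argument gives the derivative bounds in (H1).

The integral $\int_{H\le h}r^{-3/4}dx$ is the volume of a member of a semialgebraic family. Where finite, such a volume is a polynomial in globally subanalytic functions of $h$ and their logarithms [13]. It too is polynomially bounded, so the Gibbs weight makes $\int r^{-3/4}d\mu$ finite. This proves (H2).

**A single degree of freedom**

Let $V\ge0$ be a polynomial of degree at least four, or a non-constant trigonometric polynomial on the circle. Assume that its critical points are nondegenerate. The Morse lemma and the criterion above give (H2), and (H4) is automatic.

On each family of orbits the period $\mathcal T$ is an analytic function of the energy. At the upper end of the family it either diverges at a separatrix or tends to zero at infinite energy. It is thus not constant, and (H3) holds.

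The exponent of (2) is known for $N=1$ [1,14]. Using $A=\omega\,d\omega/dH$ and $\partial_\theta^2q=-V'/\omega^2$, we obtain

$$
\lim_{\varepsilon\to0}\frac{\lambda_1}{\varepsilon^{1/3}}
=\left(\frac32\right)^{1/3}\frac{\sqrt\pi}{\Gamma(1/6)}
\int\left[\left(\frac{1}{\mathcal T}\frac{d\mathcal T}{dH}\right)^2\langle V'^2\rangle\right]^{1/3}d\mu\ \in(0,\infty). \tag{21}
$$

For $V=q^2/2+q^4/4$, this is the leading term found in [4]. It now also holds for the pendulum $V=1-\cos q$ and for the double well $V=(q^2-1)^2/4$. Both are chaotic at every positive temperature, once the coupling to the bath is weak enough. For the pendulum, computer-assisted results at fixed parameters were obtained in [15].

**The periodic Toda chain**

Take $N+1$ particles on a ring and remove the centre of mass, which decouples in (1). Then

$$
V=\sum_{j=1}^{N+1}e^{q_j-q_{j+1}},\qquad q_{N+2}=q_1,\qquad \sum_jq_j=0.
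$$

The integrals are polynomials in $p$ and in the variables $e^{q_j-q_{j+1}}$, so the system is algebraic. Its singularities are nondegenerate and elliptic [16], and therefore have the required normal form [12]. This gives (H1) and (H2). The Hamiltonian is analytic and strictly convex in the open quadrant of actions [17, Theorem 1.2], which gives (H3).

For (H4), let $d_j$ be the gradient of $q_j-q_{j+1}$. Then

$$
V''=\sum_je^{q_j-q_{j+1}}\,d_jd_j^T,
$$

and the exponentials are linearly independent functions. A subspace invariant under every $V''(q)$ is thus invariant under each $d_jd_j^T$. It either contains $d_j$ or is orthogonal to it. Consecutive $d_j$ are not orthogonal, and together they span the space. The subspace is therefore zero or everything.

The theorem applies for every $N$ and every temperature. A Toda ring in a sufficiently weak bath has $N$ distinct positive exponents, all of order $\varepsilon^{1/3}$ and given by (5).

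## 7. Conclusions

The law proposed in [1] holds for the whole Lyapunov spectrum, with any number of degrees of freedom, and it survives the diffusion of the actions. Each exponent is, to leading order, the time average of its value on the tori visited. In particular, the sum of the positive exponents, which is the Kolmogorov–Sinai entropy considered in [1], is $\varepsilon^{1/3}\int\Gamma_N\,d\mu+o(\varepsilon^{1/3})$. Resonances and separatrices add no term at this order.

The result has limits. We have no rate for the remainder in (5), whereas [4] obtains $O(\varepsilon^{2/3})$ for its single-well oscillator. For $N\ge2$, the $\gamma_i$ are specified by the linear problem (2), but not in closed form. The estimates are for fixed $N$. Systems with degenerate twist, such as the Kepler problem, are not covered.
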